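\documentclass[11pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\Ball}{\mathbf B}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Optimal Sobolev regularity\\ for weak inverse mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
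\maketitle

\begingroup\small
\noindent\textbf{Abstract.}
We show that, in every dimension, the gradient of a weak solution of
inverse mean curvature flow belongs to $W^{s,q}_{\mathrm{loc}}$ whenever
$sq<1$, with bounds that do not depend on the solution. The level-set
function therefore has almost two derivatives in $L^1$, and it is
differentiable outside a set of codimension at least one. The range of
exponents is optimal. The $BV$ endpoint also fails: we construct a weak
solution in a planar domain whose Hessian is not a measure.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020).}
53E10, 35B65, 35K67, 49Q20.

\medskip
\noindent\textbf{Keywords.}
Inverse mean curvature flow, weak solutions, fractional Sobolev spaces,
ultrafast diffusion, measure data.
\par\endgroup

\section{Introduction}

The weak inverse mean curvature flow (IMCF) of Huisken and Ilmanen
\cite{HI} is described by one locally Lipschitz function $u$, whose level
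sets have mean curvature $H=|\nabla u|$. Chen and Lien \cite{CL} recently
used the $p$-harmonic approximation of Moser \cite{Moser} to prove that
bounded calibrated $BV$ solutions are automatically locally Lipschitz,
and that all weak solutions obey an interior gradient bound. Since
$\nabla u$ can be discontinuous where the flow jumps, nothing better holds
in the H\"older scale. In this paper we determine the regularity of
$\nabla u$ in the Sobolev scale.

Throughout, $\Omega$ is an open subset of a smooth Riemannian manifold
$(M,g)$ of dimension $n\geq2$. Weak solutions of
\begin{equation}\label{imcf}
 \diver\!\left(\frac{\nabla u}{|\nabla u|}\right)=|\nabla u|
\end{equation}
are understood in the local sense of Definition~\ref{weakdef}, with no
initial condition and no properness assumption. The equation gives no
direct control of the derivative of $H$ across the level sets. We
obtain such control from the evolution equation of $H$, by estimating
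each dyadic range of its values separately.

\begin{theorem}\label{main}
Let $u$ be a weak solution of IMCF on $\Omega$. Then
\begin{equation}\label{mainreg}
 \nabla u\in W^{s,q}_{\mathrm{loc}}(\Omega)
 \qquad\text{for all }0<s<1,\ 1\leq q<\infty\text{ with }sq<1.
\end{equation}
For $D\Subset\Omega$, the norm of $\nabla u$ in $W^{s,q}(D)$ is bounded
by a constant depending only on $(\Omega,g)$, $D$, $s$, and $q$.
\end{theorem}

In particular, $u\in W^{2-\eps,1}_{\mathrm{loc}}\cap
W^{3/2-\eps,2}_{\mathrm{loc}}$ for every $\eps\in(0,1)$. The theorem covers
the dimensions $n\geq8$, in which the level sets may be singular. By
\cite[Theorem~1.1]{CL}, it also applies to locally bounded calibrated
$BV$ solutions.

\begin{remark}
The condition $sq<1$ cannot be weakened. The function
$\min\{(n-1)\log|x|,0\}$ is a weak solution on $\R^n\setminus\{0\}$.
Its gradient jumps across the unit sphere, so it is not in
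$W^{s,q}_{\mathrm{loc}}$ when $sq\geq1$.
\end{remark}

The second-order information previously available for general weak
solutions concerns directions tangent to the level sets. These are
$C^{1,\alpha}$ away from a singular set of dimension at most $n-8$
\cite[Theorem~1.3]{HI}, and their $C^{1,1}$ regularity was studied by
Heidusch \cite{Heidusch}. For proper flows, the second fundamental form
and the tangential gradient of $\log H$ are square integrable on almost
every level set; see \cite[Section~5]{HI} and \cite{BPP}. Benatti, Pluda,
and Pozzetta \cite{BPP} used estimates of this kind to prove strong
convergence of the gradients of Moser's approximations. Smoothness in all
directions is known under additional hypotheses, such as
star-shapedness in Euclidean space \cite{HIHigher}. For the planar theory
see \cite{Xu}. We know of no earlier result giving $\nabla u$ a positive
order of differentiability for general weak solutions.

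A jump discontinuity is compatible with bounded variation. It is
therefore natural to ask whether \eqref{mainreg} comes from the stronger
property $\nabla u\in BV_{\mathrm{loc}}$. The answer is negative.

\begin{theorem}\label{notbv}
There is a Lipschitz weak solution $u$ of IMCF on a domain in the
Euclidean plane such that $|\nabla u|$ does not have locally bounded
variation. In particular, the distributional Hessian of $u$ is not a
Radon measure.
\end{theorem}

Products with $\R^{n-2}$ give examples in every dimension. These
examples are local, and we do not know whether the gradient of a proper
flow must have locally bounded variation.

The proof of Theorem~\ref{main} is modeled on the ultrafast diffusion
$\partial_tH=-\Delta(1/H)$. The truncation of $H$ to a range
$H\approx\lambda$ solves a parabolic equation with bounded ellipticity
ratio and with measure data whose mass is independent of $\lambda$. It
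therefore has almost one time derivative in $L^1$. This mechanism is
familiar from measure data problems \cite{Mingione,BH} and from the
regularity theory of the porous medium equation \cite{GST}. For IMCF,
however, regularity in time is not enough, because the flow can sweep out
a definite volume in an arbitrarily short time. Lemma~\ref{volumelemma}
supplies the missing estimate: little volume is swept at high speed close
to the points of moderate speed. Singular level sets are handled by a
covering argument based on a theorem of Chodosh, Mantoulidis, and Schulze
\cite{CMS}.

Theorem~\ref{main} has the following consequences.

\begin{corollary}\label{consequences}
Let $u$ and $\widetilde u$ be weak solutions on $\Omega$.
\begin{enumerate}
\item[(i)] Outside a set of Hausdorff dimension at most $n-1$, every
point is a Lebesgue point of $\nabla u$ and a point of differentiability
of $u$.
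\item[(ii)] For every smooth domain $D\Subset\Omega$ and $0<\gamma<1/2$,
\[
 \|\nabla u-\nabla\widetilde u\|_{L^1(D)}
 \leq C\|u-\widetilde u\|_{L^1(D)}^{\gamma},
\]
where $C$ depends only on $(\Omega,g)$, $D$, and $\gamma$.
\end{enumerate}
\end{corollary}

\section{Weak solutions and classical approximation}\label{prelim}

\begin{definition}\label{weakdef}
A locally Lipschitz function $u$ is a weak solution of \eqref{imcf} on
$\Omega$ if
\[
 \int_K\bigl(|\nabla u|+u|\nabla u|\bigr)\,dV
 \leq\int_K\bigl(|\nabla f|+f|\nabla u|\bigr)\,dV
\]
for every compact $K\subset\Omega$ and every locally Lipschitz $f$ that
equals $u$ outside $K$.
\end{definition}

This notion is unchanged when $g$ is multiplied by a constant. We use the
following facts.
\begin{enumerate}
\item[(W1)] A locally Lipschitz $u$ is a weak solution if and only if each
$E_t=\{u<t\}$ locally minimizes $P(E)-\int_E|\nabla u|\,dV$, where $P$ is
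the perimeter \cite[Lemma~1.1]{HI}. In particular, $E_t$ is locally
outward minimizing. Intersecting competitors with $E_t$ shows that
$\min\{u,t\}$ is again a weak solution.
\item[(W2)] If a vector field $Y$ satisfies $|Y|\leq1$,
$Y\cdot\nabla u=|\nabla u|$, and $\diver Y=|\nabla u|$, then $u$ is a weak
solution \cite[Section~2]{CL}. This applies to the arrival time of a
classical flow. Locally uniform limits of uniformly Lipschitz weak
solutions are weak solutions \cite[Theorem~2.1]{HI}.
\item[(W3)] If $u,\widetilde u$ are weak solutions on a bounded open subset
$G$ of a coordinate chart, continuous on $\overline G$, then
$\sup_G|u-\widetilde u|\leq\sup_{\partial G}|u-\widetilde u|$
\cite[Theorem~2.2(i)]{HI}.
\item[(W4)] On each compact subset of $\Omega$, $|\nabla u|$ is bounded by
a constant independent of the weak solution $u$. This is
\cite[Corollary~5.1]{CL}, which rests on \cite{KN}.
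\end{enumerate}
By Fubini's theorem, a weak solution on $\Omega$ is also a weak solution
on $\Omega\times\R$. In proving Theorem~\ref{main} we may therefore assume
$m:=n-1\geq2$.

Write points of $\R^n$ as $(x,z)\in\R^m\times\R$. Balls in $\R^m$ and
$\R^n$ are denoted by $B_r$ and $\Ball_r$, respectively, and
$\Cyl_r=B_r\times(-r,r)$. Let $g_0$ be the Euclidean metric and $g$ a
smooth metric on $\Cyl_{10}$. The area integrand for graphs $z=w(x)$ is
\[
 F(x,z,\xi)=\sqrt{\det g}\;|dz-\xi\cdot dx|_g.
\]
For functions of $x$, the operators $\nabla$, $D^2$, and $\diver$ are
Euclidean. Evaluating $F$ and its derivatives at $(x,w,\nabla w)$, put
\begin{equation}\label{operator}
 \N[w]=\frac{F_z-\diver F_\xi}{F}=-a:D^2w+a_0,
 \qquad a=\frac{F_{\xi\xi}}F.
\end{equation}
Then $\N[w]=H/|dz-dw|_g$, where $H$ is the mean curvature with respect to
the upward normal $\nu$. Hence a family of graphs $w(\cdot,t)$ with $H>0$
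moves by IMCF exactly when
\begin{equation}\label{graphflow}
 \partial_tw=1/\N[w].
\end{equation}
If $\|g-g_0\|_{C^4}\leq\delta\leq1/2$ and $|\nabla w|\leq1$, then
$|a_0|\leq C\delta$ and $|a-I|\leq C(\delta+|\nabla w|)$. When $|a-I|$ is
small, the $W^{2,2m}$ estimates for the Laplacian remain valid for
$a:D^2$. If moreover $\N[w]$ is bounded, then $a$ is H\"older continuous,
and interior $W^{2,q}$ estimates follow for all $q<\infty$
\cite[Chapter~9]{GT}. We fix $\delta_0=\delta_0(n)>0$ so small that this
perturbation argument and \eqref{kernel} below hold when
$\|g-g_0\|_{C^4}\leq\delta_0$ and $|\nabla w|\leq\delta_0$.

\begin{definition}\label{admissible}
Let $\|g-g_0\|_{C^4(\Cyl_{10})}\leq\delta_0$. An \emph{admissible flow} is
a smooth solution of \eqref{graphflow} on $B_6\times[t_0,t_1]$ with
\[
 |w|\leq5,\qquad|\nabla w|\leq\delta_0,\qquad0<\N[w]\leq1.
\]
Its \emph{arrival time} is the function $U$ on $B_6\times\R$ given by
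$U(x,w(x,t))=t$, extended by $t_0$ below the first graph and by $t_1$
above the last one.
\end{definition}

\begin{definition}\label{flatdef}
A weak solution $u$ on $(\Cyl_{10},g)$ is \emph{$\delta$-flat} if
$\|g-g_0\|_{C^4}\leq\delta$, $|\nabla u|\leq\delta$, and the following
holds. For each $t$ with $\inf_{\Cyl_1}u<t<\sup_{\Cyl_1}u$, the set $E_t$
agrees a.e.\ with the subgraph of a function $f_t\in C^1(B_{10})$ with
$|\nabla f_t|\leq\delta$.
\end{definition}

A flat weak solution may jump. Nevertheless, it is a limit of classical
flows.

\begin{proposition}\label{approximation}
There is $\delta_1=\delta_1(n)>0$ such that every nonconstant restriction
to $\Cyl_1$ of a $\delta_1$-flat weak solution is a uniform limit of
arrival times of admissible flows.
\end{proposition}

\begin{proof}
Write $\delta=\delta_1$. Constants $C$ depend only on $n$. Fix
$\inf_{\Cyl_1}u<t_0<t_1<\sup_{\Cyl_1}u$ and put $t_2=t_1+\delta$, so that
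$t_2-t_0\leq C\delta$. It suffices to approximate
$\max\{t_0,\min\{u,t_1\}\}$.

For $t_0\leq t\leq t_1$ we have $|f_t|\leq2$. Outward and inward variations
in (W1) give $0\leq\N[f_t]\leq2\delta$ in the weak sense. Difference
quotients and \eqref{operator} then give
$\|f_t-f_t(0)\|_{W^{2,2m}(B_8)}\leq C\delta$. By continuity, $u\leq t$
below the graph of $f_t$ and $u\geq t$ above it. Thus
$f_t-f_{t'}\geq(t-t')/(2\delta)$ for $t'<t$.

Extend this family by $f_{t_0}+(t-t_0)/\delta$ for $t<t_0$ and by
$f_{t_1}+(t-t_1)/\delta$ for $t>t_1$. Let $\phi(x,t)$ be its mollification
at a small scale $\rho$, where the average is taken over times in
$(t-\rho,t)$. On $\overline B_6\times[t_0,t_2]$ we have
\begin{equation}\label{boundarydata}
 \begin{gathered}
 |\phi|\leq4,\qquad\partial_t\phi\geq\frac1{2\delta},\qquad
 \|\phi(\cdot,t)-\phi(0,t)\|_{W^{2,2m}(B_6)}\leq C\delta,\\
 \bigl|\min\{u(x,\phi(x,t)),t_1\}-\min\{t,t_1\}\bigr|\leq C\rho.
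 \end{gathered}
\end{equation}
Moreover, $\phi(\cdot,t_0)\to f_{t_0}$ in $W^{2,2m}(B_6)$ as $\rho\to0$.
Choose $\theta_0\in C^\infty(\overline B_6)$ with
\[
 0<\theta_0\leq3\delta,\qquad
 \|\theta_0-\N[f_{t_0}]\|_{L^{2m}}\leq\rho,\qquad
 \theta_0=1/\partial_t\phi(\cdot,t_0)\ \text{on }\partial B_6.
\]
The derivative of $\N:W^{2,2m}\to L^{2m}$ at $f_{t_0}$ is within $C\delta$
of $-\Delta$. For small $\rho$, the inverse function theorem gives $w_0$
with $\N[w_0]=\theta_0$ in $B_6$ and $w_0=\phi(\cdot,t_0)$ on
$\partial B_6$. It is smooth on $\overline B_6$, and $w_0\to f_{t_0}$ in
$C^1$ as $\rho\to0$.

Solve \eqref{graphflow} with initial value $w_0$ and lateral values $\phi$.
The first-order compatibility condition holds. Hence there is a short-time
solution of class $C^{2+\alpha,1+\alpha/2}$, smooth for $t>t_0$
\cite[Section~8.5]{Lunardi}. Consider the maximal interval in
$[t_0,t_2]$ on which it exists with $H>0$, $|w|<5$, and
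$|\nabla w|<\delta_0$.

Let $A$ be the second fundamental form, let $\Delta_\Sigma$ be the
Laplacian of the moving graph, and let $d/dt$ denote the derivative along
normal trajectories. The evolution equation of $H$ reads
\begin{equation}\label{evolutionH}
 \mathcal P(1/H)=0,\qquad
 \mathcal P=H^2\frac d{dt}-\Delta_\Sigma-|A|^2-\Ric(\nu,\nu).
\end{equation}
At an interior spatial maximum of $H$ it gives $dH^2/dt\leq C\delta$.
Since $H\leq C\delta$ on the parabolic boundary and
$t_2-t_0\leq C\delta$, we obtain $H\leq C\delta$. The elliptic estimate
and \eqref{boundarydata} now yield
$\|w(\cdot,t)-\phi(0,t)\|_{W^{2,2m}(B_6)}\leq C\delta$. For small $\delta$,
the constraints on $w$ and $\nabla w$ are therefore never reached.

To bound $H$ from below we adapt a device of Ecker and Huisken \cite{EH}.
Set
\[
 \psi=\langle\nu,\partial_z\rangle-\frac12-\frac{|x|^2}{144},
 \qquad\text{so that }\tfrac15\leq\psi\leq1.
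\]
The identity $d\nu/dt=H^{-2}\nabla^\Sigma H$ and the Codazzi equation give
$|\mathcal P\langle\nu,\partial_z\rangle|\leq C\delta(1+|A|)$, and
$\Delta_\Sigma|x|^2\geq2m-C\delta$. Consequently
\[
 \mathcal P\psi\geq\frac12|A|^2+\frac m{72}-C\delta(1+|A|)>0.
\]
By the maximum principle, $1/(H\psi)$ is bounded by its values on the
parabolic boundary. Thus $H$ has a positive lower bound, depending on the
smoothed data.

Differentiating \eqref{graphflow} in $t$ shows that $\theta=\N[w]$
satisfies
\[
 |\partial_t\theta-\diver(\theta^{-2}a\nabla\theta)|
 \leq C(1+|D^2w|)(\theta^{-1}+\theta^{-2}|\nabla\theta|);
\]
see \eqref{thetaequation} below. This is now a uniformly parabolic
equation with lower-order coefficients in $L^\infty_tL^{2m}_x$. The
De Giorgi--Nash estimate \cite[Theorem~III.10.1]{LSU} bounds a H\"older
norm of $\theta$ up to the lateral boundary. The elliptic Schauder estimate
then bounds $w(\cdot,t)$ in $C^{2,\alpha'}(\overline B_6)$ for some
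$\alpha'>0$. The solution can thus be restarted at the end of the
interval, and it exists on $[t_0,t_2]$.

Let $U$ be its arrival time and $G$ the open region that it sweeps. The
last graph lies above the graph of $f_{t_1}$, since
$\phi(\cdot,t_2)\to f_{t_1}+1$ and all slopes are $O(\delta)$. Therefore
the weak solutions $\min\{U,t_1\}$ and $\min\{u,t_1\}$ agree on the top of
$G$. On the bottom and on the lateral boundary their difference tends to
zero uniformly as $\rho\to0$. By (W3), the same holds in $G$. It follows
that $\min\{U,t_1\}\to\max\{t_0,\min\{u,t_1\}\}$ uniformly on $\Cyl_1$.
The restriction of $w$ to $[t_0+\rho,t_1]$ is the required admissible flow.
\end{proof}

\section{An estimate for classical graphs}\label{estimatesection}

The lower bound for $H$ in the preceding proof is lost in the limit. The
estimate of this section does not depend on it. We fix $0<\eps<1$, and
constants $c,C>0$ depend only on $n$ and $\eps$.

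\begin{proposition}\label{apriori}
The arrival time $U$ of an admissible flow satisfies
\begin{equation}\label{aprioribound}
 \int_{B_1\times\R}|U(x,z+h)-2U(x,z)+U(x,z-h)|\,dx\,dz\leq Ch^{2-\eps}
\end{equation}
for $0<h\leq1/4$.
\end{proposition}

Take the time interval to be $[0,T]$ and write
\[
 v=\partial_tw,\qquad\theta=\N[w]=1/v,\qquad\kappa=1+|D^2w|,\qquad
 Q_r=B_r\times(0,T).
\]
Integrals over $Q_r$ are taken with respect to $dx\,dt$. The Lebesgue
measure $dx\,dz$ of the swept region corresponds to $v\,dx\,dt$, and
$\int_0^Tv\,dt\leq10$. We regard $F$, $F_\xi$, and $a$ as functions of
$(x,t)$. Their spatial gradients are bounded by $C\kappa$. By the interior
elliptic estimates, for $x,y\in B_5$ and all $t$,
\begin{equation}\label{coefficients}
 \|\kappa(\cdot,t)\|_{L^m(B_5)}\leq C,\qquad
 |a(x,t)-a(y,t)|\leq C|x-y|^{1-\eps}.
\end{equation}

Differentiating $F\theta=F_z-\diver F_\xi$ in time gives
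\begin{equation}\label{conservation}
 \partial_t(F\theta)=-\diver(Fa\nabla v)+c_0v,\qquad
 \partial_tF=F_zv+F_\xi\cdot\nabla v,
\end{equation}
where $c_0=F_{zz}-\diver F_{\xi z}$ satisfies $|c_0|\leq C\kappa$. In
particular,
\begin{equation}\label{thetaequation}
 |\partial_t\theta+\diver(a\nabla v)|\leq C\kappa(v+|\nabla v|).
\end{equation}
Put $e=\theta^{-2}Fa\nabla\theta\cdot\nabla\theta$. For a $C^{1,1}$
function $\Phi=\Phi(\theta)$, the chain rule and \eqref{conservation} give
\begin{equation}\label{entropy}
 \partial_t(F\Phi)+\diver(\Phi'Fa\nabla v)+\Phi''e
 =\Phi'c_0v+(\Phi-\theta\Phi')\,\partial_tF.
\end{equation}

\begin{lemma}\label{energy}
We have $\int_{Q_4}\kappa^2v\leq C$. For $0<\lambda\leq1$, the set
$Z_\lambda=Q_3\cap\{\lambda<\theta<4\lambda\}$ satisfies
\begin{equation}\label{levelenergy}
 \int_{Z_\lambda}|\nabla\theta|^2\leq C\lambda^3,\qquad
 \int_{Z_\lambda}|\nabla\theta|\leq C\lambda^2.
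\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\zeta(x)\geq0$ be supported in $B_5$ and equal to $1$ on $B_4$.
On the moving graph $\Sigma_t$, equation \eqref{evolutionH} gives
\[
 \frac d{dt}\int_{\Sigma_t}\zeta H
 =\int_{\Sigma_t}\frac{H\partial_\nu\zeta-\Delta_\Sigma\zeta
 +\zeta\bigl(H^2-|A|^2-\Ric(\nu,\nu)\bigr)}{H}.
\]
Both $H$ and $\Delta_\Sigma\zeta$ are bounded. The area element times
$dt/H$ is the volume element of $g$. Integrating in time and using
$\kappa\leq C(1+|A|)$ proves the first assertion.

Next choose $\Phi$ with $\Phi(0)=\Phi'(0)=0$ and
$\Phi''=\lambda^{-1}\mathbf1_{(\lambda,4\lambda)}$. Then $\Phi'$ and
$\Phi-\theta\Phi'$ are bounded by absolute constants, so
\[
 \Phi'\nabla v=\nabla\Gamma_1(v),\qquad
 (\Phi-\theta\Phi')\nabla v=\nabla\Gamma_2(v),\qquad
 |\Gamma_i(v)|\leq Cv.
\]
Multiply \eqref{entropy} by a cutoff supported in $B_4$ and equal to $1$ on
$B_3$. Integrate by parts until no derivative falls on $\Gamma_1$ or
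$\Gamma_2$. This gives
\[
 \frac1\lambda\int_{Z_\lambda}e\leq C+C\int_{Q_4}\kappa v\leq C,
\]
which is the first bound in \eqref{levelenergy}. The second follows from
the Cauchy--Schwarz inequality, because
$|Z_\lambda|\leq4\lambda\int_{Q_3}v\leq C\lambda$.
\end{proof}

For a regular value $\ell$ of $\theta$, let $\mu_\ell$ be the surface
measure on $Q_3\cap\{\theta=\ell\}$ with density $e/|\nabla_{x,t}\theta|$.
By Sard's theorem, the coarea formula, and \eqref{levelenergy}, we can
choose regular values $\lambda_j$, $j\geq0$, such that
\[
 2^{-j}<\lambda_j<\tfrac32\,2^{-j},\qquad\mu_{\lambda_j}(Q_3)\leq C.
\]
Note that $\theta<\lambda_0$ and $\lambda_j<\lambda_{j-1}<3\lambda_j$. In
the next three lemmas we fix $j\geq1$ and write
\[
 \begin{gathered}
 \lambda=\lambda_j,\qquad
 S=\min\{\theta,\lambda_{j-1}\}-\min\{\theta,\lambda\},\\
 V=(v-1/\lambda)_+,\qquad b=\frac a{(\lambda+S)^2}.
 \end{gathered}
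\]
Thus $0\leq S\leq2\lambda$, the function $S$ vanishes on the open set
$\{V>0\}$, and $cI\leq\lambda^2b\leq CI$. By Lemma~\ref{energy},
\begin{equation}\label{Sbounds}
 \int_{Q_3}|\nabla S|^2\leq C\lambda^3,\qquad
 \int_{Q_3}|\nabla S|\leq C\lambda^2.
\end{equation}

\begin{lemma}\label{truncations}
There are measures $R_1,R_2$ on $Q_3$, of total variation at most $C$,
such that
\begin{align}
 \partial_tS-\diver(b\nabla S)&=R_1,\label{middle}\\
 \partial_t\bigl(F\min\{\theta,\lambda\}\bigr)+\diver(Fa\nabla V)&=R_2.
 \label{lower}
\end{align}
\end{lemma}

\begin{proof}
Let $Z=Q_3\cap\{\lambda<\theta<\lambda_{j-1}\}$. Then
$\partial_tS=\mathbf1_Z\partial_t\theta$ and
$b\nabla S=-\mathbf1_Za\nabla v$, so \eqref{thetaequation} gives
\[
 |R_1|\leq C(\mu_{\lambda_j}+\mu_{\lambda_{j-1}})
 +C\mathbf1_Z\,\kappa(v+|\nabla v|).
\]
The last term has bounded integral by Lemma~\ref{energy}, since
$2\kappa|\nabla v|\leq\kappa^2v+\theta^{-3}|\nabla\theta|^2$.

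Approximating $\Phi=\min\{\theta,\lambda\}$ in \eqref{entropy} gives
\[
 R_2=\mu_\lambda+\mathbf1_{\{\theta<\lambda\}}c_0v
 +\lambda\mathbf1_{\{\theta>\lambda\}}(F_zv+F_\xi\cdot\nabla v).
\]
By \eqref{levelenergy}, each dyadic range of $\theta$ contributes at most
$C$ to $\int|\nabla v|$. The term containing $\nabla v$ therefore has mass
at most $Cj\lambda_j\leq C$. The other terms are bounded by
Lemma~\ref{energy} and the choice of $\lambda_j$.
\end{proof}

We mollify $S$ in space with a kernel that is a strict subsolution away
from the origin. Let
\[
 k(y)=c_m(|y|^{-\beta}-1)_+^3,\qquad3\beta=m-\tfrac32,
\]
where $c_m$ is chosen so that $\int k=1$. The kernel is even, supported in
$\overline B_1$, and of class $C^2$ away from $0$. It belongs to
$W^{1,1}(\R^m)$, because $3\beta+1<m$. Put
$\widetilde k=(|y|^{-\beta}-1)_+|y|^{-2\beta-2}$. For $0<|y|<1$,
\[
 \Delta k=3c_m\beta\,\widetilde k\,
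 \bigl[2\beta+(\beta+2-m)(1-|y|^\beta)\bigr],
\]
and the bracket is at least $\min\{2\beta,1/2\}>0$. Since
$|D^2k|\leq C\widetilde k$ and $a$ is close to $I$, for $y\neq0$ and all
$(x,t)$ we have
\begin{equation}\label{kernel}
 a(x,t):D^2k(y)\geq c\,\widetilde k(y),\qquad
 |\nabla k|^2\leq Ck\widetilde k,\qquad k\leq C\widetilde k.
\end{equation}
For $0<r\leq1/2$, set $k_r(y)=r^{-m}k(y/r)$ and $S^r=k_r*S$, where the
convolution is taken in $x$.

\begin{lemma}\label{timelemma}
For $0<r\leq1/2$,
\[
 \int_{Q_2}|S-S^r|\leq C\lambda^2r^{2-\eps},\qquad
 \int_{Q_2}|\partial_tS^r|\leq Cr^{-\eps}.
\]
\end{lemma}

\begin{proof}
We first localize. Let $\zeta\geq0$ be supported in $B_{11/4}$ and equal
to $1$ on $B_{5/2}$, and put
\[
 \overline S(t)=\frac{\int\zeta S\,dx}{\int\zeta\,dx},\qquad
 f=\zeta(S-\overline S).
\]
Below, $\|\cdot\|_q$ is the norm of $L^q(\R^m\times(0,T))$. Testing
\eqref{middle} with $\zeta$ and using \eqref{Sbounds} gives
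$\int_0^T|\overline S{}'|\,dt\leq C$. The Poincar\'e inequality gives
$\|f\|_1+\|\nabla f\|_1\leq C\lambda^2$ and
$\|\nabla f\|_2^2\leq C\lambda^3$. Redefine $b=\lambda^{-2}I$ for
$x\notin B_3$. Then
\begin{equation}\label{localized}
 \partial_tf-\diver(b\nabla f)=R\qquad\text{on }\R^m\times(0,T),
\end{equation}
where
\[
 R=\zeta R_1-\zeta\overline S{}'-b\nabla S\cdot\nabla\zeta
 -\diver\bigl((S-\overline S)b\nabla\zeta\bigr).
\]
The last two terms are bounded by
$C\lambda^{-2}(|\nabla S|+\kappa|S-\overline S|)$. By \eqref{coefficients}
and the Sobolev--Poincar\'e inequality,
$\int_{Q_3}\kappa|S-\overline S|\leq C\int_{Q_3}|\nabla S|$. Hence $R$ has
mass at most $C$.

For $x,x+y\in B_3$ we have
\[
 \lambda^2|b(x+y,t)-b(x,t)|
 \leq C|y|^{1-\eps}+C\lambda^{-1}|S(x+y,t)-S(x,t)|.
\]
Together with the $L^1$ and $L^2$ gradient bounds, this gives
\begin{equation}\label{commutator}
 \iint|b(x+y,t)-b(x,t)|\,|\nabla f(x,t)|\,dx\,dt\leq C|y|^{1-\eps}
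\end{equation}
for $|y|\leq1/4$. For larger $y$, the same bound follows from
$|b|\leq C\lambda^{-2}$.

Let $f=\sum_{i\geq0}f_i$ be the inhomogeneous Littlewood--Paley
decomposition in $x$. For $i\geq1$ we have $f_i=\psi_\rho*f$, where
$\rho=2^{-i}$, $\psi_\rho=\rho^{-m}\psi(\cdot/\rho)$, and $\widehat\psi$
is smooth and supported in an annulus.

\begin{claim}
$\|f_i\|_1\leq C\lambda^2\rho^{2-\eps}$ and
$\|\partial_tf_i\|_1\leq C\rho^{-\eps}$ for all $i\geq0$.
\end{claim}

\begin{proof}[Proof of the claim]
For $i=0$ this follows directly from the bounds on $f$, $\nabla f$, and
$R$. Let $i\geq1$ and fix $(y,\tau)$. For $t\leq\tau$ define
$\varphi(\cdot,t)$ by
\[
 \widehat\varphi(\xi,t)=\widehat\psi(\rho\xi)
 \exp\left(-\int_t^\tau b(y,t')\xi\cdot\xi\,dt'\right).
\]
Then $\partial_t\varphi+b(y,t):D^2\varphi=0$ and
$\varphi(\cdot,\tau)=\psi_\rho$. Since $|\xi|$ is comparable to
$\rho^{-1}$ on the support of $\widehat\varphi$, integration by parts in
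the inversion formula gives
\[
 |\varphi(x,t)|+\rho|\nabla\varphi(x,t)|
 \leq Ce^{-c(\tau-t)/(\lambda\rho)^2}\rho^{-m}(1+|x|/\rho)^{-m-2}.
\]
Testing \eqref{localized} with $\varphi(y-x,t)$ gives
\[
 \begin{split}
 f_i(y,\tau)={}&\int\varphi(y-x,0)f(x,0)\,dx
 +\int_{\{t<\tau\}}\varphi(y-x,t)\,dR(x,t)\\
 &+\int_0^\tau\!\!\int(\nabla\varphi)(y-x,t)\cdot
 \bigl(b(x,t)-b(y,t)\bigr)\nabla f(x,t)\,dx\,dt.
 \end{split}
\]
Take absolute values and integrate in $(y,\tau)$. The exponential
contributes a factor $C\lambda^2\rho^2$. The remaining factor is at most
$C$ for the first two terms, and at most $C\rho^{-\eps}$ for the third, by
\eqref{commutator}. This proves the first bound.

For the second, use \eqref{localized} in the form
\[
 \begin{split}
 \partial_tf_i(y,t)={}&b(y,t):D^2f_i(y,t)+\psi_\rho*R\\
 &+\int(\nabla\psi_\rho)(y-x)\cdot
 \bigl(b(x,t)-b(y,t)\bigr)\nabla f(x,t)\,dx.
 \end{split}
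\]
The first bound, Bernstein's inequality
$\|D^2f_i\|_1\leq C\rho^{-2}\|f_i\|_1$, and \eqref{commutator} complete
the proof of the claim.
\end{proof}

The kernel $k$ is even, has integral one, and lies in $W^{1,1}$. Hence
\[
 \begin{aligned}
 \|f_i-k_r*f_i\|_1&\leq C\min\{1,(2^ir)^2\}\,\|f_i\|_1,\\
 \|k_r*\partial_tf_i\|_1&\leq C\min\{1,(2^ir)^{-1}\}\,\|\partial_tf_i\|_1.
 \end{aligned}
\]
Summing over $i$ gives $\|f-k_r*f\|_1\leq C\lambda^2r^{2-\eps}$ and
$\|k_r*\partial_tf\|_1\leq Cr^{-\eps}$. On $Q_2$ we have
$f=S-\overline S$ and $k_r*f=S^r-\overline S$, and the lemma follows.
\end{proof}

We need the first estimate of Lemma~\ref{timelemma} with respect to the
measure $v\,dx\,dt$, and $v$ has no upper bound. The next lemma obtains it
by using $S^r$ as a test function in the equation for the large values of
$v$.

\begin{lemma}\label{volumelemma}
For $0<r\leq1/2$,
\[
 \int_{Q_1}|S-S^r|\,v\leq C\lambda r^{2-\eps}.
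\]
\end{lemma}

\begin{proof}
Let $0\leq\zeta\leq1$ be supported in $B_2$ and equal to $1$ on $B_1$.
Since $S$ is Lipschitz and $k\in W^{1,1}$, the function $S^r$ is Lipschitz
in $t$ and of class $W^{2,\infty}$ in $x$. At a point $(x,t)$ where $V>0$,
the function $S$ vanishes nearby. We may therefore put all derivatives on
the kernel:
\[
 \begin{split}
 &\diver\bigl(Fa\nabla(\zeta^2S^r)\bigr)(x,t)\\
 &\qquad=\int\bigl[\zeta^2Fa:D^2k_r(y)+p\cdot\nabla k_r(y)
 +p_0k_r(y)\bigr]S(x-y,t)\,dy.
 \end{split}
\]
Here the coefficients are evaluated at $(x,t)$, and they satisfy
$|p|\leq C\zeta\kappa$ and $|p_0|\leq C\kappa$. By \eqref{kernel} and
Young's inequality, the bracket is at least
$(cr^{-2}\zeta^2-C\kappa^2)k_r(y)$. As $0\leq S\leq2\lambda$, we obtain
\begin{equation}\label{subsolution}
 \diver\bigl(Fa\nabla(\zeta^2S^r)\bigr)
 \geq cr^{-2}\zeta^2S^r-C\lambda\kappa^2\qquad\text{on }\{V>0\}.
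\end{equation}

Now test \eqref{lower} with $\zeta^2S^r$. Writing
$G=F\min\{\theta,\lambda\}\leq C\lambda$, we find
\[
 \begin{split}
 \int_{Q_2}V\diver\bigl(Fa\nabla(\zeta^2S^r)\bigr)
 ={}&\int_{Q_2}\zeta^2S^r\,dR_2+\int_{Q_2}\zeta^2G\,\partial_tS^r\\
 &-\left[\int_{B_2}\zeta^2GS^r\,dx\right]_{t=0}^{t=T}.
 \end{split}
\]
The right side is at most $C\lambda r^{-\eps}$, by
Lemmas~\ref{truncations} and~\ref{timelemma}. Combining this with
\eqref{subsolution} and $\int_{Q_2}\kappa^2V\leq C$ gives
\[
 \int_{Q_1}VS^r\leq C\lambda r^{2-\eps}.
\]
Finally, $v\leq\lambda^{-1}+V$ and $VS=0$, so
$|S-S^r|v\leq\lambda^{-1}|S-S^r|+VS^r$. The first term is estimated by
Lemma~\ref{timelemma}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Let $J\geq0$ be the largest index with $\lambda_J\geq4h$. Then
$\lambda_J\leq12h$ and $J\leq C|\log h|$. Denoting the function $S$ at
level $j$ by $S_j$, we have
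\[
 \theta=\min\{\theta,\lambda_J\}+\sum_{j=1}^JS_j.
\]
Mollify each term at its own scale:
\[
 r_j=\sqrt{h/\lambda_j}\in[\sqrt h,\tfrac12],\qquad
 \Theta=\sum_{j=1}^JS_j^{r_j}.
\]
Then $0\leq\Theta\leq\lambda_0\leq2$. Since $\lambda_jr_j^2=h$,
Lemmas~\ref{timelemma} and~\ref{volumelemma} give
\begin{equation}\label{splitting}
 \int_{Q_1}|\theta-\Theta|\,v+h\int_{Q_1}|\partial_t\Theta|
 \leq Ch+CJh^{1-\eps/2}\leq Ch^{1-\eps}.
\end{equation}

In the swept region we have $\partial_zU(x,z)=\theta(x,U(x,z))$, and
$\partial_zU=0$ outside it. Define $\Theta^*(x,z)=\Theta(x,U(x,z))$ in the
swept region and $\Theta^*=0$ outside it. By \eqref{splitting},
$\|\partial_zU-\Theta^*\|_{L^1(B_1\times\R)}\leq Ch^{1-\eps}$. The total
variation of $\Theta^*(x,\cdot)$ is at most
$4+\int_0^T|\partial_t\Theta(x,t)|\,dt$. It follows that
\[
 \int_{B_1\times\R}|\partial_zU(x,z+h)-\partial_zU(x,z)|\,dx\,dz
 \leq Ch^{1-\eps}.
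\]
The second difference in \eqref{aprioribound} is the integral of this
first difference over $(z-h,z)$, which proves the proposition.
\end{proof}

\section{Regularity of weak solutions}\label{regularitysection}

In this section $Du$ denotes the differential of $u$ in coordinates. The
estimate \eqref{aprioribound} survives uniform convergence. Tilting the
coordinates makes it available in $n$ independent directions.

\begin{proposition}\label{flatregularity}
There is $\delta_2=\delta_2(n)>0$ such that every $\delta_2$-flat weak
solution satisfies
\[
 \int_{\Ball_{1/8}}|Du(X+Y)-Du(X)|\,dX\leq C(n,\eps)|Y|^{1-\eps}
\]
for $|Y|\leq1/8$ and $0<\eps<1$.
\end{proposition}

\begin{proof}
Let $O$ be a rotation with $|O-I|\leq\delta_2$. Pull back $u$ and $4g$ by
the map $X\mapsto OX/2$. The result is $C\delta_2$-flat, hence
$\delta_1$-flat if $\delta_2$ is small. Propositions~\ref{approximation}
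and~\ref{apriori} give
\[
 \int_{\Ball_{3/8}}|u(X+h\omega)-2u(X)+u(X-h\omega)|\,dX\leq Ch^{2-\eps}
 \qquad(0<h\leq\tfrac18)
\]
for $\omega=O\partial_z$. Fix a basis $\omega_1,\dots,\omega_n$ of such
directions.

Let $f=\zeta(u-u(0))$, where $\zeta$ is supported in $\Ball_{3/8}$ and
equal to $1$ on $\Ball_{1/4}$. Since $u$ is Lipschitz, the second
differences of $f$ along each $\omega_l$ obey the same bound in
$L^1(\R^n)$. Let $f=\sum f_i$ be the Littlewood--Paley decomposition in
$\R^n$. A smooth partition of unity splits the $i$th frequency annulus
into $n$ pieces, with $|\xi\cdot\omega_l|\geq c2^i$ on the $l$th piece.
For $h=c'2^{-i}$ with $c'$ small, the symbol
$2\cos(h\xi\cdot\omega_l)-2$ is bounded away from zero on that piece.
Dividing by it gives $\|f_i\|_{L^1}\leq C2^{-i(2-\eps)}$. Therefore
\[
 \|Df(\cdot+Y)-Df\|_{L^1}
 \leq C\sum_i\min\{1,2^i|Y|\}\,2^{-i(1-\eps)}\leq C|Y|^{1-\eps}.\qedhere
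\]
\end{proof}

Now work in a coordinate chart in $\Omega$ in which
$\frac12g_0\leq g\leq2g_0$. Call a Euclidean ball $\Ball_r(X)$
\emph{good} for $u$ if there is a linear isometry
$L:(\R^n,g_0)\to(\R^n,g(X))$ with the following property: the pullback of
$u$ and $(20r)^{-2}g$ by $Y\mapsto X+20rLY$ is defined on $\Cyl_{10}$ and
is $\delta_2$-flat. For a good ball, rescaling
Proposition~\ref{flatregularity} gives
\begin{equation}\label{goodball}
 \int_{\Ball_r(X)}|Du(\cdot+Y)-Du|\leq Cr^{n-2+\eps}|Y|^{1-\eps}
 \qquad(|Y|\leq r).
\end{equation}

To sum these estimates, we must control the singularities of all level
sets at once. We use two results on perimeter minimizers in $\R^n$.
First, two nested minimizers either coincide or have disjoint boundaries.
This follows from Simon's strict maximum principle \cite{Simon} and the
connectedness of such boundaries \cite{BG}. Second, for any family of
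minimizing boundaries with pairwise disjoint supports, the union of their
singular sets has Hausdorff dimension at most $n-8$
\cite[Theorem~1.5]{CMS}. This union is empty when $n\leq7$.

\begin{lemma}\label{covering}
Let $K$ be a compact subset of the chart. There are $r_0>0$ and $N<\infty$
such that the following holds for every weak solution $u$ on $\Omega$.
Each ball $\Ball_r(X)$ with $X\in K$ and $r\leq r_0$ can be covered by at
most $N$ balls, centered in its closure and of radii at most $r/2$. The
radii $r_i$ of those which are not good satisfy
$\sum r_i^{n-2}\leq\frac12r^{n-2}$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_j$ and balls $\Ball_{r_j}(X_j)$, with
$X_j\in K$ and $r_j\to0$, that have no such cover by at most $j$ balls.
Rescale these balls to $\Ball_1$. Along a subsequence, the rescaled metrics
converge locally smoothly to a constant metric on $\R^n$. By (W4), the
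Lipschitz constants $\Lambda_j$ of the rescaled solutions tend to zero. By
(W1), their sublevel sets are $\Lambda_j$-minimizers of perimeter.

We use the standard compactness and regularity theory for such sets; see
\cite[Chapters~21 and~26]{Maggi} and \cite[Theorem~1.3]{HI}. Any sequence
of them, with $j\to\infty$, subconverges in $L^1_{\mathrm{loc}}$ to a
perimeter minimizer. The supports of the perimeter measures, which we call
the boundaries, converge locally in the Hausdorff sense. Near a regular
point of the limit they converge as $C^1$ graphs.

Let $\mathcal F_j$ be the family of all sublevel sets of the rescaled
$u_j$. By Blaschke's selection theorem in the metrizable space
$L^1_{\mathrm{loc}}(\R^n)$, we may assume that $\mathcal F_j$ converges in
the Hausdorff distance to a compact family $\mathcal F$ of perimeter
minimizers. Any two members of $\mathcal F$ are nested, so their
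boundaries are disjoint or equal. The union $\mathcal S$ of their singular
sets therefore satisfies $\mathcal H^{n-2}(\mathcal S)=0$.

We claim that each $X\in\overline\Ball_1\setminus\mathcal S$ is the center
of a ball of radius at most $1/2$ that is good for all large $j$. The
conditions on the metric and on $|\nabla u_j|$ hold on any fixed ball for
large $j$. If $X$ lies on no boundary from $\mathcal F$, then for large $j$
a fixed neighborhood of $X$ meets no boundary from $\mathcal F_j$. Thus
$u_j$ is constant there, and the graph condition is vacuous.

Otherwise $X$ is a regular point of $\partial E$ for a unique
$E\in\mathcal F$. Choose the isometries $L$ so that $L\partial_z$ tends to
the outer normal of $E$ at $X$. If the claim failed, the graph condition
would fail for sets $E^i\in\mathcal F_{j_i}$, with $j_i\to\infty$, in
cylinders that shrink to $X$ and meet $\partial E^i$. Every limit of these
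sets belongs to $\mathcal F$ and has $X$ on its boundary, so it equals $E$.
The resulting $C^1$ convergence near $X$ is a contradiction. This proves
the claim.

Cover $\mathcal S\cap\overline\Ball_1$ by open balls centered on it, with
radii $\rho_i\leq1/2$ and $\sum\rho_i^{n-2}\leq1/2$. Add the balls given by
the claim and pass to a finite subcover of $\overline\Ball_1$. For large
$j$ this contradicts the choice of $u_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\overline D$ lies in the interior of a compact set $K$
in a chart as above. Decrease $r_0$ so that $r_0\leq1$ and $K$ contains
the $4r_0$-neighborhood of $D$. Cover $D$ by finitely many balls of radius
$r_0$ centered in $D$, and apply Lemma~\ref{covering} to each of them. Keep
the good balls and repeat the procedure on the others. All centers remain
in $K$.

After $l$ steps, the balls that are not good satisfy
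$\sum r^{n-2}\leq C2^{-l}$. The good balls produced at the next step
therefore satisfy $\sum r^{n-2}\leq CN2^{-l}$. We obtain good balls that
cover $D$ up to a null set and whose radii satisfy
\[
 \sum_ir_i^{n-2}\leq C,
\]
with $C$ independent of $u$. Let $|Y|\leq r_0$. Use \eqref{goodball} on
the balls with $r_i\geq|Y|$ and (W4) on the others. This gives
\[
 \int_D|Du(\cdot+Y)-Du|
 \leq C|Y|^{1-\eps}\sum_{r_i\geq|Y|}r_i^{n-2}+C\sum_{r_i<|Y|}r_i^n
 \leq C|Y|^{1-\eps}.
\]
Since $Du$ is bounded, we also have
$\int_D|Du(\cdot+Y)-Du|^q\leq C|Y|^{1-\eps}$. Choose $\eps<1-sq$ and
integrate against $|Y|^{-n-sq}\,dY$. This bounds the Gagliardo seminorm of
$Du$ and proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{consequences}]
Let $D\Subset\Omega$ be a coordinate ball and let $0<s'<s<1$. By
Theorem~\ref{main}, the function
\[
 G(X)=\int_D\frac{|Du(X)-Du(Y)|}{|X-Y|^{n+s}}\,dY
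\]
is integrable on $D$. Hence $\int_{\Ball_r(X)}G=o(r^{n-s'})$ as $r\to0$,
for $\mathcal H^{n-s'}$-a.e.\ $X$. At such a point, the mean oscillation of
$Du$ on $\Ball_r(X)$ is at most
$Cr^{s-n}\int_{\Ball_r(X)}G=O(r^{s-s'})$. Thus $X$ is a Lebesgue point of
$Du$. All blow-ups of the Lipschitz function $u$ at $X$ are then the same
linear function, so $u$ is differentiable at $X$. Letting $s'\uparrow1$
proves~(i).

For (ii), apply the interpolation inequality
\[
 \|\nabla f\|_{L^1(D)}\leq Cr^{-1}\|f\|_{L^1(D)}
 +Cr^s\|\nabla f\|_{W^{s,1}(D)}\qquad(0<r\leq1)
\]
to $f=u-\widetilde u$, with $s=\gamma/(1-\gamma)$ and
$r=\|f\|_{L^1(D)}^{1/(1+s)}$. If $\|f\|_{L^1(D)}>1$, use (W4) instead.
\end{proof}

\section{Failure of the endpoint estimate}\label{examplesection}

For convex plane curves parametrized by the normal angle $\vartheta$, IMCF
is a linear equation \cite{CT}; see also \cite{Xu}. Let
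$\nu=(\sin\vartheta,\cos\vartheta)$, and suppose that
\[
 \partial_th=h_{\vartheta\vartheta}+h=:\rho>0.
\]
Then the curves $X=h\nu+h_\vartheta\nu_\vartheta$ satisfy
$X_\vartheta=\rho\nu_\vartheta$ and
$X_t=\rho\nu+\rho_\vartheta\nu_\vartheta$. They move by IMCF with
$H=1/\rho$, and $\rho_t=\rho_{\vartheta\vartheta}+\rho$. The area element
of the swept region is $\rho^2\,d\vartheta\,dt$, and
$\rho\,\partial_\nu=\partial_t-(\rho_\vartheta/\rho)\partial_\vartheta$.
Consequently
\begin{equation}\label{variationformula}
 |\partial_\nu H|\,dx\,dz
 =|1+(\log\rho)_{\vartheta\vartheta}|\,d\vartheta\,dt.
\end{equation}

We take $\rho$ to be a sum of heat kernels. The curves will be nearly
straight on the left and nearly circular on the right, and the transition
between the two parts will advance in short pulses. These pulses make $H$
oscillate on many dyadic ranges at the same time.

\begin{proof}[Proof of Theorem~\ref{notbv}]
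For $j\geq1$ put
\[
 L_j=2^{-j-10},\qquad a_j=e^{1/L_j},\qquad d_j=L_j/N_j,\qquad
 \tau_j=d_j^2/a_j,
\]
where $N_j>2\sqrt{a_j}+2$ is an increasing sequence of even integers to be
chosen. Set $\alpha_1=s_1=0$ and
\[
 \alpha_{j+1}=\alpha_j+L_j,\qquad s_{j+1}=s_j+N_j\tau_j,\qquad
 T=\lim s_j.
\]
The \emph{pulses} of stage $j$ are the points
$(\alpha_j+id_j,s_j+i\tau_j)$ with $0\leq i<N_j$. Let
$\Gamma(\vartheta,t)=(4\pi t)^{-1/2}e^{-\vartheta^2/(4t)}$ for $t>0$ and
$\Gamma=0$ for $t\leq0$. Define
\[
 W_j=e^{a_j}\sum_{i=0}^{N_j-1}
 \Gamma(\vartheta-\alpha_j-id_j,\,t-s_j-i\tau_j),\qquad
 \rho=e^t\Bigl(1+\sum_jW_j\Bigr).
\]
For $t<T$ the sum is locally finite. Away from the pulses, $\rho$ is smooth
and solves $\rho_t=\rho_{\vartheta\vartheta}+\rho$. Since
$T-s_j\leq2L_j^2/(a_jN_j)$, we can take $N_j$ so large that
\begin{equation}\label{tails}
 \sum_{k=0}^2|\partial_\vartheta^kW_j|\leq L_j
 \qquad\text{for }\vartheta\geq\alpha_{j+1}+\tfrac12L_{j+1},\ t<T.
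\end{equation}
One further largeness condition on $N_j$, depending only on $j$, is
imposed below.

\smallskip
\emph{The weak solution.}
List all pulses in order as $(\vartheta_l,t_l)$, $l\geq0$. For
$0\leq t<t_{l+1}$ and $\vartheta>\vartheta_l$, put
$h=1+\int_0^t\rho(\vartheta,t')\,dt'$. Then
$\partial_th=h_{\vartheta\vartheta}+h=\rho$. By \eqref{tails}, the point
$X(1,t)$ stays within $10^{-2}$ of $(\sin1,\cos1)$.

Let $l\geq1$ and $t_l\leq t<t_{l+1}$. Let $a,d,\tau$ be the parameters of
the stage containing pulse $l-1$. Then $\vartheta_l-\vartheta_{l-1}=d$ and
$\tau\leq t-t_{l-1}\leq2\tau$, so this pulse alone gives
\[
 \int_{\vartheta_l}^{\vartheta_l+d/2}\rho\,d\vartheta
 \geq\frac d2(8\pi\tau)^{-1/2}e^{a-9a/16}\geq10.
\]
The first coordinate of $X$ has $\vartheta$-derivative $\rho\cos\vartheta$.
Hence the arc $X((\vartheta_l,1),t)$ contains the graph of a concave
function $w(\cdot,t)$ over $[-1/2,1/2]$. For $t_1\leq t<T$, these graphs
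form a bounded classical flow with $\partial_tw>0$ and $0<H\leq1$.

On $\Omega=\{|x|<1/2,\ z>w(x,t_1)\}$, let $u$ be the arrival time of this
flow, with $u=T$ at the points that are never reached. For $t_1<t<T$,
extend $w(\cdot,t)$ to a smooth concave function on $\R$. Above its graph,
consider the vector field that equals $\nu(p)/(1+H(p)r)$ at $p+r\nu(p)$,
where $p$ lies on the graph and $r\geq0$. This field is divergence-free,
has length at most one, and agrees with $\nabla u/|\nabla u|$ on the graph.
By (W2), $\min\{u,t\}$ is a weak solution on $\Omega$. Letting
$t\uparrow T$ shows that $u$ is a Lipschitz weak solution.

\smallskip
\emph{The variation.}
Fix a large $j$ and omit it from $a,d,\tau,N$. Introduce coordinates
$(\sigma,y)$ by
\[
 t=s_j+\sigma\tau,\qquad\vartheta=\alpha_j+(\sigma+y)d.
\]
With $\sigma_i=\sigma-i$, the nonzero terms of $W_j$ are those with
$\sigma_i>0$, and they equal
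\begin{equation}\label{pulseterm}
 G_i=(4\pi\tau\sigma_i)^{-1/2}
 \exp\left(a(1-y)-\frac{a(\sigma_i-y)^2}{4\sigma_i}\right).
\end{equation}
At fixed $t$ they satisfy
\begin{equation}\label{logderivatives}
 \sqrt\tau\,\partial_\vartheta\log G_i
 =-\frac{\sqrt a}2\Bigl(1+\frac y{\sigma_i}\Bigr),\qquad
 \tau\,\partial_\vartheta^2\log G_i=-\frac1{2\sigma_i}.
\end{equation}
Let $Z_j$ be the set of $(\vartheta,t)$ for which
\[
 N/2\leq\sigma<N,\qquad2\leq y\leq\sqrt a,\qquad
 \operatorname{dist}(\sigma-y,\mathbb Z)\leq1/4.
\]
At a point of $Z_j$ there is exactly one index $i_*$ with
$|\sigma_{i_*}-y|\leq1/4$. We show that its term dominates.

For $i\neq i_*$, put $D_i=|\sigma_i-y|\geq3/4$. Since
$2\leq y\leq\sqrt a$ and $\sigma_i\leq y+D_i$,
\[
 \frac{D_i^2}{\sigma_i}\geq\frac{2(\sigma_{i_*}-y)^2}{\sigma_{i_*}},\qquad
 \frac{D_i^2}{\sigma_i}\geq\frac c{\sqrt a}\Bigl(D_i+\frac1{\sigma_i}\Bigr).
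\]
Here and below, $c$ and $C$ are absolute constants. By \eqref{pulseterm},
\[
 \frac{G_i}{G_{i_*}}\leq\Bigl(\frac{\sigma_{i_*}}{\sigma_i}\Bigr)^{1/2}
 \exp\bigl(-c\sqrt a\,(D_i+1/\sigma_i)\bigr).
\]
By \eqref{logderivatives}, each application of
$\sqrt\tau\,\partial_\vartheta$ to this quotient costs only a polynomial
factor in $a$ and $1/\sigma_i$.

The remaining part $W=1+\sum_{j'<j}W_{j'}$ and its first two
$\vartheta$-derivatives are bounded by $2$ on $Z_j$, by \eqref{tails}.
On the other hand, $\sqrt\tau\,G_{i_*}$ is bounded below on $Z_j$ by a
positive constant depending only on $a$. We choose $N_j$ so large that
$\tau\leq e^{-\sqrt a}$ and
$\tau^{k/2}|\partial_\vartheta^k(W/G_{i_*})|\leq e^{-\sqrt a}$ for
$k\leq2$. Altogether, on $Z_j$,
\[
 \rho=e^tG_{i_*}(1+Q),\qquad
 \tau^{k/2}|\partial_\vartheta^kQ|\leq Ce^{-c\sqrt a}\quad(k=0,1,2).
\]
Since $\sigma_{i_*}\leq9y/8$ and $y\leq\sqrt a$,
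equation \eqref{logderivatives} gives
$|1+(\log\rho)_{\vartheta\vartheta}|\geq1/(4y\tau)$ on $Z_j$ for large
$j$. For each $y$, the admissible values of $\sigma$ have measure $N/4$,
and the Jacobian of $(\sigma,y)\mapsto(\vartheta,t)$ has absolute value
$d_j\tau_j$. Therefore
\begin{equation}\label{eachstage}
 \int_{Z_j}|1+(\log\rho)_{\vartheta\vartheta}|\,d\vartheta\,dt
 \geq\frac{L_j}{16}\log\frac{\sqrt{a_j}}2\geq\frac1{40}.
\end{equation}

It remains to locate $X(Z_j)$. For $(\vartheta,t)\in Z_j$, the Gaussian
tail bound and $y\geq2$ give
\[
 \int_\vartheta^\infty W_j(\vartheta',t)\,d\vartheta'
 \leq\sum_{\sigma_i>0}
 \exp\left(a-\frac{a(\sigma_i+2)^2}{4\sigma_i}\right)\leq Ce^{-a}.
\]
Integrate $X_\vartheta=\rho\nu_\vartheta$ from $\vartheta$ to $1$ and use
\eqref{tails} for the earlier stages. This shows that $X(\vartheta,t)$ lies
within $1/4$ of $(0,1)$ for large $j$. The sets $X(Z_j)$ are thus contained
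in the compact subset $\{|x|\leq1/4,\ w(x,s_2)\leq z\leq2\}$ of $\Omega$.
They are pairwise disjoint and lie in the open region where $u$ is smooth.
By \eqref{variationformula} and \eqref{eachstage}, each of them contributes
at least $1/40$ to the variation of $H=|\nabla u|$. Hence
$|\nabla u|\notin BV_{\mathrm{loc}}(\Omega)$, and so
$\nabla u\notin BV_{\mathrm{loc}}(\Omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
P.~Baroni and J.~Habermann,
Calder\'on--Zygmund estimates for parabolic measure data equations,
\emph{J. Differential Equations} \textbf{252} (2012), 412--447.

\bibitem{BPP}
L.~Benatti, A.~Pluda, and M.~Pozzetta,
Fine properties of nonlinear potentials and a unified perspective on
monotonicity formulas, arXiv:2411.06462.

\bibitem{BG}
E.~Bombieri and E.~Giusti,
Harnack's inequality for elliptic differential equations on minimal
surfaces, \emph{Invent. Math.} \textbf{15} (1972), 24--46.

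\bibitem{CL}
W.-C.~Chen and C.-K.~Lien,
Local regularity and $p$-harmonic approximation for weak inverse mean
curvature flow, arXiv:2611.10533.

\bibitem{CMS}
O.~Chodosh, C.~Mantoulidis, and F.~Schulze,
Improved generic regularity of codimension-1 minimizing integral currents,
\emph{Ars Inven. Anal.} (2024), Paper No.~3.

\bibitem{CT}
B.~Chow and D.-H.~Tsai,
Geometric expansion of convex plane curves,
\emph{J. Differential Geom.} \textbf{44} (1996), 312--330.

\bibitem{EH}
K.~Ecker and G.~Huisken,
Interior estimates for hypersurfaces moving by mean curvature,
\emph{Invent. Math.} \textbf{105} (1991), 547--569.

\bibitem{GST}
B.~Gess, J.~Sauer, and E.~Tadmor,
Optimal regularity in time and space for the porous medium equation,
\emph{Anal. PDE} \textbf{13} (2020), 2441--2480.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

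\bibitem{Heidusch}
M.~Heidusch,
\emph{Zur Regularit\"at des inversen mittleren Kr\"ummungsflusses},
Ph.D. thesis, Universit\"at T\"ubingen, 2001.

\bibitem{HI}
G.~Huisken and T.~Ilmanen,
The inverse mean curvature flow and the Riemannian Penrose inequality,
\emph{J. Differential Geom.} \textbf{59} (2001), 353--437.

\bibitem{HIHigher}
G.~Huisken and T.~Ilmanen,
Higher regularity of the inverse mean curvature flow,
\emph{J. Differential Geom.} \textbf{80} (2008), 433--451.

\bibitem{KN}
B.~Kotschwar and L.~Ni,
Local gradient estimates of $p$-harmonic functions, $1/H$-flow, and an
entropy formula,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} \textbf{42} (2009), 1--36.

\bibitem{LSU}
O.~A.~Lady\v zenskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva,
\emph{Linear and Quasi-linear Equations of Parabolic Type},
American Mathematical Society, 1968.

\bibitem{Lunardi}
A.~Lunardi,
\emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems},
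Birkh\"auser, 1995.

\bibitem{Maggi}
F.~Maggi,
\emph{Sets of Finite Perimeter and Geometric Variational Problems},
Cambridge University Press, 2012.

\bibitem{Mingione}
G.~Mingione,
The Calder\'on--Zygmund theory for elliptic problems with measure data,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{6} (2007), 195--261.

\bibitem{Moser}
R.~Moser,
The inverse mean curvature flow and $p$-harmonic functions,
\emph{J. Eur. Math. Soc.} \textbf{9} (2007), 77--83.

\bibitem{Simon}
L.~Simon,
A strict maximum principle for area minimizing hypersurfaces,
\emph{J. Differential Geom.} \textbf{26} (1987), 327--335.

\bibitem{Xu}
K.~Xu,
Infinity-harmonic functions and inverse mean curvature flow clusters,
arXiv:2607.06698.

\end{thebibliography}
\end{document}
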